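# Rankings Suffice: Constant Metric Distortion for Spanning Trees and Tours

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each point of an unknown metric space ranks the other points by distance. We prove that these rankings alone suffice to find, deterministically, a spanning tree at most 10 times as long as the minimum one. The best previous guarantee was $O(\log n)$. Constant distortion follows for the traveling salesman, Steiner tree and $k$-edge-connected subgraph problems. We also raise the lower bound for spanning trees from $3/2$ to $5/3$ and extend it to randomized algorithms.

## 1. Introduction

Let $d$ be a metric on a set $V$ of $n$ points. Distinct points may be at distance zero. Each point reports a strict ranking of the others in order of nondecreasing distance, with ties broken arbitrarily. An *ordinal algorithm* sees only these rankings. Its *distortion* [11] is the worst-case ratio of its (expected) cost to the optimum. We write $d(E)$ for the total length of an edge set $E$, and $\mathrm{MST}$ for the length of a minimum spanning tree.

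### Previous results

Constant distortion is known for several maximization problems on graphs, including maximum spanning tree and maximum matching [1, 3]. Minimization can behave differently: bipartite matching with one-sided rankings has distortion $\Omega(\log n)$ [2].

For minimum spanning trees, Ghassemi, Seddighin and Seddighin [7] proved:

- distortion $O(\log n)$ in general metrics;
- distortion $2^{O(D)}$ in doubling dimension $D$, and distortion 1 in tree metrics realized on $V$;
- distortion $O(\log^* n)$ with $O(n)$ additional comparisons between arbitrary edges;
- a lower bound of $3/2-o(1)$ for deterministic algorithms.

The logarithmic bound also follows from the 1977 analysis of the nearest-neighbor tour by Rosenkrantz, Stearns and Lewis [12]. To my knowledge, that was also the best ordinal guarantee for the traveling salesman problem.

The main question left in [7] is the gap between $3/2$ and $O(\log n)$. That paper also asks whether $o(n)$ additional comparisons give constant distortion, whether the exponential dependence on $D$ is necessary, and how much randomization helps.

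### New results

**Theorem 1.** *A deterministic ordinal algorithm running in time $O(n^2)$ returns, in every metric space, a spanning tree $T$ with $d(T)\le 10\,\mathrm{MST}$.*

Thus constant distortion requires no additional comparisons and no assumption on dimension. The algorithm is the version of Kruskal's algorithm proposed in [7] for doubling metrics. The analysis is new.

**Corollary 2.** *There are deterministic polynomial-time ordinal algorithms with distortion at most 20 for the traveling salesman problem, 20 for Steiner tree, and 46 for the minimum $k$-edge-connected simple spanning subgraph, for every $1\le k<n$.*

**Theorem 3.** *For $n=2^h$, every ordinal spanning tree algorithm, deterministic or randomized, has distortion at least $\frac53\cdot\frac{h}{h+1}$.*

Call a spanning tree $T$ *$\gamma$-stable* if $d(u,v)\le\gamma\, d(u,x)$ for every edge $uv\in T$, in either orientation, and every $x$ in the component of $T-uv$ containing $v$. The case $\gamma=1$ is the endpoint cut stability of [7], where it is asked whether the bound $2^{O(D)}$ is tight for such trees. It is not.

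**Theorem 4.** *For each $1\le\gamma<2$ there is a constant $C_\gamma$ such that every $\gamma$-stable tree in every metric space has length at most $C_\gamma\,\mathrm{MST}$. For $\gamma=2$, the ratio can be $\Omega(\log n)$, even on the line.*

### The idea

The edges of $T$ at any one length scale cost $O(\mathrm{MST})$. The difficulty is to avoid paying this at every scale.

At each scale we take a reference tree and erase a fixed length from its tips. Chains of decreasing distances carry ranking information along this tree, and only its relatively long edges obstruct them. Consequently, most edges of $T$ at this scale either can be charged to those long edges or to tips, or join parts of the reference tree that are far apart along it. An edge of the last kind lets us shorten the reference tree at a larger scale. The total shortening over all scales is $O(\mathrm{MST})$.

Charging against a potential that decreases across scales is an idea from the study of light spanners [4, 5, 8]. Descending chains appear in the theory of point processes [6], and erasing a tree from its tips goes back to Neveu [10]. No results from these works are needed below.

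## 2. The algorithm and descending chains

Call a total order $\prec$ on the pairs of points *locally sorted* if
$$d(x,y)<d(x,z)\quad\Longrightarrow\quad xy\prec xz .$$

As observed in [7], such an order can be found from the rankings. Form a digraph on the pairs, with an arc $xy\to xz$ whenever $z$ immediately follows $y$ in the ranking of $x$. List its strongly connected components in topological order, and order each component arbitrarily. Lengths never decrease along arcs. So if $d(x,y)<d(x,z)$, there is a path from $xy$ to $xz$ and none back, and hence $xy\prec xz$.

**Algorithm.** Examine the pairs in a locally sorted order, and add a pair to $T$ whenever it joins two different components.

The digraph has $O(n^2)$ arcs and there are $n-1$ merges, so the running time is $O(n^2)$. Our analysis applies to every locally sorted order.

Fix a pair $e$. Write $x\sim y$ if $x$ and $y$ are in the same component just before $e$ is examined. Define the *reach* of $x$ at this time by
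$$r(x)=\min\{d(x,z):xz\succeq e\},$$
with $\min\emptyset=\infty$. Local sortedness gives
$$xy\preceq e\quad\Longrightarrow\quad r(x),\,r(y)\ge d(x,y). \tag{1}$$
If $x\ne y$ and $d(x,y)<r(x)$, then $xy\prec e$. Therefore
$$d(x,y)<r(x)\quad\Longrightarrow\quad x\sim y\ \text{ and }\ r(y)\ge d(x,y). \tag{2}$$

We will iterate (2) along a path. Throughout the paper, put
$$\delta=\frac1{4000},\qquad \varphi(t)=\min\Big\{1,\ \tfrac23\max\{0,\ t-\delta,\ 4t-\tfrac12\}\Big\},\qquad c(t)=\varphi(t)+\frac t{1500}.$$

**Lemma 5.** *Let $\ell>0$, and let $u,v,x_0,\dots,x_m$ be points, with $m\geq0$, such that*
$$r(u),\,r(v)\ge(1+4\delta)\ell,\qquad d(u,x_0),\,d(v,x_m)\le\ell,\qquad \sum_{i=1}^m c\Big(\frac{d(x_{i-1},x_i)}\ell\Big)<1 .$$
*Then $u\sim v$.*

*Proof.* Rescale so that $\ell=1$. Put $x_{-1}=u$ and $a_i=d(x_{i-1},x_i)$. By (2), $u\sim x_0$ and $v\sim x_m$. Suppose $u\not\sim v$, and let $j\in\{1,\dots,m\}$ be the least index with $x_j\not\sim u$.

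Let $\Psi(\rho)=(\rho-\frac14)_+$, where $t_+=\max\{t,0\}$. For all $\rho,a\ge0$,
$$\Psi(\rho+a)\le\Psi(\rho)+(a-\delta)_++4\delta\rho. \tag{3}$$
Since $\Psi$ is nondecreasing and 1-Lipschitz, it suffices to check $\Psi(\rho+\delta)-\Psi(\rho)\le4\delta\rho$. For $\rho\ge\frac14$ the left side equals $\delta$. For $\rho<\frac14$ the inequality follows from $\delta(1-4\rho)\le\frac14(1-4\rho)$.

A *state* is a pair $(p,\rho)$ with $p<j$ and $r(x_p)\ge\rho>a_{p+1}$. Start in the state $(-1,1+4\delta)$.

In state $(p,\rho)$, let $q$ be the least index greater than $p$ with $d(x_p,x_q)\ge\rho$. Since $x_p\not\sim x_j$, (2) shows that $q$ exists and $q\le j$. Also $q\ge p+2$. Put $\rho'=d(x_p,x_{q-1})<\rho$. By (2) and the triangle inequality,
$$r(x_{q-1})\ge\rho',\qquad \rho\le\rho'+a_q,\qquad \rho'\le a_{p+1}+\dots+a_{q-1}.$$
If $\rho'\le a_q$, stop; in this case $\rho\le2a_q$. Otherwise move to the state $(q-1,\rho')$. By (3), such a move satisfies
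$$\Psi(\rho)-\Psi(\rho')\le(a_q-\delta)_++4\delta(a_{p+1}+\dots+a_{q-1}).$$

The successive indices $q$ strictly increase, so the process stops. The ranges $p+1,\dots,q-1$ of different moves are disjoint. Let $q$ now denote the final index, and put $g(a)=(a-\delta)_++4\delta a$. Summing over the moves gives
$$\tfrac34+4\delta\le4\delta a_0+\sum_{1\le i<q}g(a_i)+\Psi(2a_q).$$
As $a_0\le1$, we have found $1\le q\le j$ with
$$\tfrac34\le\sum_{1\le i<q}g(a_i)+\Psi(2a_q).$$

Run the same argument backwards from $v$. Since $x_{j-1}\not\sim v$, it gives an index $q'\ge j$ with
$$\tfrac34\le\sum_{q'<i\le m}g(a_i)+\Psi(2a_{q'}).$$
The two sums have disjoint ranges, and neither contains the index $q$ or $q'$. Moreover, $\Psi(2a_q)+\Psi(2a_{q'})\le(4\max\{a_q,a_{q'}\}-\frac12)_+$. Adding the inequalities and multiplying by $\frac23$ gives
$$1\le\sum_{i=1}^m\Big(\tfrac23\max\{0,\ a_i-\delta,\ 4a_i-\tfrac12\}+\frac{a_i}{1500}\Big).$$
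By hypothesis every $\varphi(a_i)$ is less than 1. So the right side equals $\sum_i c(a_i)<1$, a contradiction. ∎

We need one integral. Let $t_0=(1-2\delta)/6$. The function $\varphi$ has slope $2/3$ on $(\delta,t_0)$, slope $8/3$ on $(t_0,1/2)$, and slope zero elsewhere. Substitution and integration by parts give, for $a\ge0$,
$$\int_0^\infty\varphi(a/\ell)\,d\ell=a\int_0^\infty\frac{\varphi'(t)}t\,dt=a\Big(\frac23\ln\frac{t_0}\delta+\frac83\ln\frac1{2t_0}\Big)\le7.27\,a. \tag{4}$$
The two terms in parentheses are less than $4.335$ and $2.932$.

## 3. A potential across scales

The objects in this section are used only in the analysis. Fix a minimum spanning tree $M$ and a root in $V$.

View a rooted spanning tree $\Gamma$ as a continuous object in which each edge is a segment of its own length. The *height* $\operatorname{ht}(p)$ of a point $p$ is the distance along $\Gamma$ to its farthest descendant. Let $L_\Gamma(\ell)$ be the total length of the set of points of height greater than $\ell$.

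Suppose a connected subset $K$ of $\Gamma$ contains the root, and every vertex is within distance $\ell$ of $K$ along $\Gamma$. Then $K$ contains every point of height greater than $\ell$, so
$$L_\Gamma(\ell)\le\operatorname{length}(K). \tag{5}$$

Call $\Gamma$ *$\ell$-admissible* if each of its edges belongs to $M$ or has length at most $\delta\ell$. Define
$$\Phi(\ell)=\min\{L_\Gamma(\ell):\Gamma\text{ is an $\ell$-admissible spanning tree of }V\}.$$
The function $\Phi$ is nonincreasing and takes values in $[0,\mathrm{MST}]$. It is piecewise linear with finitely many pieces, possibly with downward jumps.

For each $\ell$, let $\Gamma$ be the first minimizer in some fixed list of all spanning trees. We use the following terms.

- The *core* $S$ is the subtree consisting of the root and all edges $pv$, with $p$ the parent of $v$, for which $\operatorname{ht}(v)+d(p,v)>\ell$.
- A *leaf* of $S$ is a non-root vertex of $S$ with no child in $S$. Let $\lambda(\ell)$ be the number of leaves.
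- The *anchor* $u'$ of $u\in V$ is its first ancestor in $S$, possibly $u$ itself. It is within distance $\ell$ of $u$ along $\Gamma$, so $d(u,u')\le\ell$.
- A *bare path* is a path in $S$ from a vertex to a descendant, all of whose interior vertices have exactly one child in $S$.

A leaf $v$ has $\operatorname{ht}(v)\le\ell$. Call the lowest portion of its parent edge, of length $\ell-\operatorname{ht}(v)$, its *stub*. The stub is strictly shorter than that edge. Up to endpoints, the points of height greater than $\ell$ are those of $S$ outside the stubs. Hence
$$\Phi(\ell)=d(S)-(\text{total length of the stubs}). \tag{6}$$

For $\Lambda>1$, put $\Delta_\Lambda(\ell)=\big(\Phi(\ell)-\Phi(\Lambda\ell)\big)/\ell$.

**Lemma 6.** *We have*
$$\int_0^\infty\lambda(\ell)\,d\ell\le\mathrm{MST},\qquad \int_0^\infty\Delta_\Lambda(\ell)\,d\ell\le\mathrm{MST}\cdot\ln\Lambda .$$

*Proof.* For small $\varepsilon>0$, each of the $\lambda(\ell)$ leaf edges contains length $\varepsilon$ with heights in $(\ell,\ell+\varepsilon]$. Therefore
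$$\Phi(\ell+\varepsilon)\le L_\Gamma(\ell+\varepsilon)\le\Phi(\ell)-\lambda(\ell)\varepsilon .$$
So $\lambda\le-\Phi'$ at all but finitely many points, which proves the first bound. For the second, if $0<a<b$, then
$$\int_a^b\Delta_\Lambda(\ell)\,d\ell=\int_a^{\Lambda a}\frac{\Phi(\ell)}\ell\,d\ell-\int_b^{\Lambda b}\frac{\Phi(\ell)}\ell\,d\ell\le\mathrm{MST}\cdot\ln\Lambda. \qquad ∎$$

The next lemma shows that exchanging long bare paths for short edges lowers the potential.

**Lemma 7.** *Let $A$ be a set of $s$ new edges between vertices of $S$, each of length at most $\alpha\ell$. Let $P_1,\dots,P_s$ be edge-disjoint bare paths, each of length at least $\beta\ell$, where $\beta\ge1$. Suppose that:*

1. *no interior vertex of any $P_i$ is an endpoint of an edge of $A$;*
2. *adding $A$ to $S$ and deleting one edge from each $P_i$ gives a tree.*

*Then $\Delta_\Lambda(\ell)\ge(\beta-\alpha-2)s$ for every $\Lambda\ge\max\{\alpha/\delta,\ \beta+1\}$.*

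*Proof.* It does not matter which edge of $P_i$ is deleted. Its interior vertices have degree two in $S+A$, so any cycle through one edge of $P_i$ contains all of $P_i$.

Write $P_i=z_0z_1\cdots$ from the top. Delete the first edge $z_{t-1}z_t$ for which $z_0\cdots z_t$ has length at least $\beta\ell$. Let $S'$ be the tree obtained by doing this for every $i$ and adding $A$. Restoring the edges of $\Gamma$ outside $S$ gives a spanning tree $\Gamma'$ of $V$. It is $\Lambda\ell$-admissible, because $\alpha\le\delta\Lambda$.

Obtain $K$ from $S'$ by pruning two kinds of pendant pieces.

- For each $i$, prune the path $z_0\cdots z_{t-1}$, keeping $z_0$. This path has length less than $\beta\ell$.
- Prune the stub of each leaf of $S$ that is not an endpoint of an edge of $A$. The parent edge of such a leaf is present in $S'$, since otherwise the leaf would be isolated.

The pruned pieces are disjoint, and $K$ is connected and contains the root. Every vertex of $S$ is within $\beta\ell$ of $K$ along $S'$. Hence every vertex of $V$ is within $(\beta+1)\ell\le\Lambda\ell$ of $K$ along $\Gamma'$.

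We have added length at most $s\alpha\ell$ and removed length at least $s\beta\ell$ from the paths $P_i$. We have also pruned all but at most $2s$ stubs, each of which has length at most $\ell$. By (5) and (6),
$$\Phi(\Lambda\ell)\le\operatorname{length}(K)\le\Phi(\ell)+s(\alpha-\beta+2)\ell. \qquad ∎$$

## 4. Proof of Theorem 1

Let $T$ be the output of the algorithm. Fix $\ell>0$, with its core $S$, its anchors, and $\lambda=\lambda(\ell)$. Define
$$F=\{e\in T:1.001\,\ell\le d(e)\le25\,\ell\},\qquad k=k(\ell)=|F|,\qquad G(\ell)=\sum_{f\in M}\varphi\Big(\frac{d(f)}\ell\Big).$$
Note that $1.001=1+4\delta$. With $\Lambda=27/\delta=108000$, we will prove
$$0.92\,k(\ell)\le G(\ell)+1.04\,\lambda(\ell)+\frac{\Delta_\Lambda(\ell)}{31}. \tag{7}$$

**Step 1: cut the core into pieces.** At each vertex with at least two children in $S$, put all but one of its child edges in $S$ into a set $W$. There are at most $\lambda$ such branching vertices, and $|W|\le\lambda$. The graph $S-W$ is a union of vertex-disjoint paths.

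Mark the branching vertices and the anchors of all endpoints of $F$. A *segment* is a subpath of $S-W$ between consecutive marked vertices. There are at most $2k+\lambda$ segments, and each is a bare path. Call a segment *long* if its length is at least $60\ell$, and *short* otherwise.

Let $Y$ contain one edge from each long segment. Let $J$ be the union of the short segments, so that $d(J)\le60(2k+\lambda)\ell$.

Give each edge $f\in J$ the weight $c(d(f)/\ell)$. Scan each path of $J$ from one end, accumulating weight. Whenever the total becomes at least 1, put the current edge into a set $Z$ and reset the total to zero. Every path in $J-Z$ then has weight less than 1, and $|Z|$ is at most the total weight of $J$.

An edge $f\in J\setminus M$ has length at most $\delta\ell$, so $\varphi(d(f)/\ell)=0$. Therefore
$$|Z|\le G(\ell)+\frac{60(2k+\lambda)}{1500}=G(\ell)+0.08\,k+0.04\,\lambda. \tag{8}$$

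Put $S_0=S-W-Y-Z$. If two marked vertices lie in the same component of $S_0$, the path between them consists of short segments and avoids $Z$. Its weight is therefore less than 1.

**Step 2: the edges of $F$ form a forest on the pieces.** For each $uv\in F$, introduce a new edge $u'v'$, called its *chord*. Its length is at most $27\ell$. Let $F'$ be the family of these $k$ chords, allowing loops and parallel edges for the moment. We claim that $S_0+F'$ is a forest.

Suppose it has a cycle. Among the edges of $F$ whose chords lie on the cycle, let $e$ be the last in the order $\prec$. Consider the relation $\sim$ and the reaches just before $e$ is examined. By (1), every endpoint of each of these edges has reach at least $(1+4\delta)\ell$.

Consecutive chords on the cycle are joined by a possibly trivial path of $S_0$ with weight less than 1. By Lemma 5, the two endpoints whose anchors this path joins are related by $\sim$. The endpoints of each edge of $F$ preceding $e$ are also related by $\sim$. Going around the cycle, we find that the endpoints of $e$ are already connected when $e$ is examined. This contradicts $e\in T$ and proves the claim.

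**Step 3: exchange.** Both $S-Y$ and $S_0+F'$ are forests on the vertex set of $S$. The second has at least $k-|Z|-|W|$ more edges than the first, and its only edges outside the first are chords. By the augmentation property of forests, there is $A\subseteq F'$ such that $S-Y+A$ is a forest and
$$|A|\ge k-|Z|-|W|.$$

Since $S$ is connected, this forest can be completed to a tree using edges of $Y$. Exactly $|A|$ edges of $Y$ remain unused, and they lie in distinct long segments. No interior vertex of a segment is an endpoint of a chord. Lemma 7 with $\alpha=27$ and $\beta=60$ now gives $31|A|\le\Delta_\Lambda(\ell)$. Together with (8) and $|W|\le\lambda$, this proves (7).

**Step 4: integrate over scales.** An edge $e\in T$ belongs to $F$ exactly when $d(e)/25\le\ell\le d(e)/1.001$. Hence
$$\int_0^\infty k(\ell)\,d\ell=\Big(\frac1{1.001}-\frac1{25}\Big)d(T)\ge0.959\,d(T).$$
Integrate (7), using (4), Lemma 6 and $\ln\Lambda<12$:
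$$0.88\,d(T)\le0.92\cdot0.959\,d(T)\le\Big(7.27+1.04+\frac{12}{31}\Big)\mathrm{MST}\le8.7\,\mathrm{MST}.$$
Thus $d(T)\le10\,\mathrm{MST}$. ∎

## 5. Proof of Corollary 2

The reductions are standard in the cardinal setting. We check that they need only rankings.

**Tours.** Visit the points in a depth-first order of $T$. The tour has length at most $2d(T)\le20\,\mathrm{MST}$, and every tour has length at least $\mathrm{MST}$.

**Steiner trees.** Restrict the rankings to the terminals and apply Theorem 1. By doubling and shortcutting, a minimum spanning tree of the terminals costs at most twice an optimal Steiner tree.

**Edge connectivity.** Let $N[v]$ consist of $v$ and its $k$ top-ranked points. Buy the star from $v$ to these points, and let $\sigma_v$ be its length.

Take the depth-first Hamiltonian path of $T$. For each consecutive pair $u,v$, choose a bijection $b:N[u]\to N[v]$ that fixes $N[u]\cap N[v]$ pointwise. For each $x\in N[u]\setminus\{u\}$ with $b(x)\ne x$, buy the edge $x\,b(x)$. These edges cost at most $k\,d(u,v)+\sigma_u+\sigma_v$.

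The $k$ walks $u,x,b(x),v$, with repetitions omitted, are edge-disjoint paths. No cut with fewer than $k$ edges can therefore separate consecutive points, so the graph is $k$-edge-connected. Its length is at most $20k\,\mathrm{MST}+3\sum_v\sigma_v$.

An optimal solution has minimum degree at least $k$, so $\sum_v\sigma_v\le2\,\mathrm{OPT}$. Every $2k$-edge-connected multigraph contains $k$ edge-disjoint spanning trees [9, 13]. Applying this to the doubled optimum gives $k\,\mathrm{MST}\le2\,\mathrm{OPT}$. The total is at most $46\,\mathrm{OPT}$. ∎

## 6. The lower bound: proof of Theorem 3

We use a binary hierarchy, as in [7]. Our distances grow gradually away from a single hidden cheap edge in each block.

Let $V=\{0,\dots,2^h-1\}$. Write $\oplus$ for bitwise exclusive or, and number the bits from 1, starting with the least significant. Let $|x|$ be the position of the highest nonzero bit of $x$, with $|0|=0$. The *level* of a pair $xy$ is $|x\oplus y|$. This defines an ultrametric.

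Each $x$ ranks the other points $y$ by increasing value of $x\oplus y$.

**The metric.** Put $D_0=0$, and for $k\ge1$ put $D_k=2^{k-1}$ and $R_k=D_k-D_{k-1}$. Thus $R_1=1$, and $R_k=D_{k-1}=2^{k-2}$ for $k\ge2$. Define
$$j_k(x)=\big|(x\bmod2^{k-1})\oplus D_{k-1}\big|\in\{0,\dots,k-1\},\qquad g_k(x)=D_{j_k(x)}.$$
For a pair of level $k\ge1$, set
$$d(x,y)=R_k+\max\{g_k(x),g_k(y)\}.$$
Distances at level $k$ lie in $[R_k,D_k]$, and $R_k\ge D_{k-1}$. So a pair of higher level is never shorter than a pair of lower level.

We claim that
$$|x\oplus y|<k\quad\Longrightarrow\quad g_k(x)-g_k(y)\le d(x,y). \tag{9}$$
We may assume $j:=j_k(x)>i:=j_k(y)$. Then $xy$ has level $j$.

- If $i=j-1$, the difference equals $R_j\le d(x,y)$.
- If $i<j-1$, then bit $j-1$ of $y$ agrees with that of $D_{k-1}$. That bit is zero, because $j-1<k-1$. Hence $j_j(y)=j-1$, and $d(x,y)\ge R_j+D_{j-1}=D_j=g_k(x)$.

This proves (9).

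Any three distinct points can be named $x,y,z$ so that $xz$ and $yz$ have a common level $k$ and $xy$ has a smaller level. Then $xy$ is a shortest side of the triangle. By (9), the other two sides differ by at most $d(x,y)$. Hence $d$ is a metric.

**Consistency.** Fix $x$, and consider points $y$ with $|x\oplus y|=k$. The ultrametric property gives
$$\max\{j_k(x),j_k(y)\}=\max\big\{j_k(x),\ |(x\oplus y)\bmod2^{k-1}|\big\}.$$
This is nondecreasing in $x\oplus y$. Since distances are also ordered by level, $d$ is consistent with the rankings. So is every translate
$$d_s(x,y)=d(x\oplus s,y\oplus s),\qquad s\in V.$$

**The optimum.** In each dyadic block of size $2^k$, the two points with $j_k=0$ join its halves at cost $R_k$. These edges form a spanning tree. All translates are isometric to $d$, so for every $s$,
$$\mathrm{MST}(d_s)\le\sum_{k=1}^h2^{h-k}R_k=2^h\,\frac{h+1}4 .$$

**The cost of a fixed tree.** Choose $s$ uniformly at random. For fixed $x$ and $1\le i<k$, we have $j_k(x\oplus s)=i$ with probability $2^{i-k}$. So a fixed pair of level $k$ has expected length at least
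$$m_k=R_k+\sum_{i=1}^{k-1}2^{i-k}2^{i-1}.$$
Thus $m_1=1$ and $m_k=\frac53\,2^{k-2}-\frac13\,2^{1-k}$ for $k\ge2$. This sequence is increasing.

Every spanning tree $T$ has at least $2^{h-k+1}-1$ edges of level at least $k$, because it connects all blocks of size $2^{k-1}$. Summation by parts gives
$$\mathbb E_s\,d_s(T)\ge\sum_{k=1}^h2^{h-k}m_k\ge2^h\Big(\frac12+\frac{5(h-1)}{12}-\frac1{18}\Big)\ge2^h\,\frac{5h}{12}.$$

The output distribution of an ordinal algorithm does not depend on $s$. For some $s$, its expected cost is therefore at least $2^h\cdot5h/12$. Dividing by the bound on the optimum proves the theorem. ∎

## 7. Stable trees: proof of Theorem 4

The algorithm's output is 1-stable [7]. So this section also gives a second proof of constant distortion, with a larger constant, that does not use Lemma 5.

Let $T$ be $\gamma$-stable with $1\le\gamma<2$. Choose $B\ge10$ with $2B/\gamma\ge B+10$, and put $\Lambda=(B+3)/\delta$. For $\ell>0$, let $F$ be the set of edges of $T$ with length in $[B\ell,(B+1)\ell]$. Let $b(\ell)$ be the number of edges of $M$ longer than $\ell$. We will show
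$$|F|\le O(B)\big(\lambda(\ell)+b(\ell)+\Delta_\Lambda(\ell)\big). \tag{10}$$
The left side integrates to $d(T)/(B(B+1))$, and $b$ integrates to $\mathrm{MST}$. Lemma 6 then gives $d(T)=O(B^3\log B)\,\mathrm{MST}$.

To prove (10), rescale so that $\ell=1$ and assume $F\ne\emptyset$. Then $\lambda\ge1$, since otherwise all points are within distance 1 of the root.

**Cells.** Delete from the core all edges longer than 1, which belong to $M$, and all child edges of branching vertices. At most $2\lambda+b$ vertex-disjoint bare paths remain. Call them *strands*.

Group the vertices of each strand by the integer part of their distance along it from its top. A *cell* is the set of points of $V$ whose anchors lie in one group. Cells partition $V$ and have diameter less than $3<B/\gamma$.

We claim that $F$ forms a forest on the cells. Suppose $u_1v_1,\dots,u_tv_t$ form a cycle, with $v_i$ and $u_{i+1}$ in the same cell and indices taken cyclically. The diameter bound rules out $t=1$. Let $U_i$ be the component of $T-u_iv_i$ containing $v_i$. Stability gives $u_{i+1}\in U_i$ and $v_i\notin U_{i+1}$.

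The first fact implies $v_{i+1}\in U_i$. By the second, the connected subtree $U_{i+1}$ does not use the edge $u_iv_i$. Hence $U_{i+1}\subseteq U_i\setminus\{v_i\}$ for every $i$, which is impossible around a cycle.

We can therefore orient each $e\in F$ as $u_ev_e$ so that the points $u_e$ lie in distinct cells.

**Arms.** Discard $e$ if the anchor $u'_e$ is within distance $B+7$, along its strand, of an end of the strand. This discards $O(B)(\lambda+b)$ edges.

For each remaining $e$, follow the strand from $u'_e$ in each direction until the length first reaches at least $B+6$. This gives two *arms*, each shorter than $B+7$. Let $X_e$ be their combined vertex set.

We have $v'_e\notin X_e$. Otherwise there would be a walk from $u_e$ to $v_e$ of length less than $B+9$, with all steps of length at most 1. Some step $xy$ passes from $u_e$'s side of $T-e$ to $v_e$'s side. Stability would then give
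$$2B/\gamma\le d(u_e,y)+d(x,v_e)<B+10,$$
contrary to the choice of $B$.

**Exchange.** For distinct remaining edges, draw an arc $e\to f$ if $X_f$ meets $X_e\cup\{v'_e\}$. Since the points $u_f$ lie in distinct cells, all out-degrees are $O(B)$. The underlying graph is thus $O(B)$-degenerate. It has an independent set $F_0$ containing an $\Omega(1/B)$ fraction of the remaining edges.

Insert the chords $u'_ev'_e$, for $e\in F_0$, into the core one at a time. By independence, earlier steps have not changed the arms of $e$ or attached any chord to $X_e$. The cycle created by the new chord therefore contains a whole arm of $e$. Delete an edge of that arm.

Lemma 7 with $\alpha=B+3$ and $\beta=B+6$ gives $|F_0|\le\Delta_\Lambda(\ell)$. This proves (10).

**The case $\gamma=2$.** Take $V=\{0,\dots,3^h-1\}$ on the line. In each triadic block of size $3^{j+1}$, for $0\le j<h$, join the center of the middle third to the centers of the outer thirds. These edges form a spanning tree.

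Such an edge has length $3^j$, and deleting it separates exactly the corresponding outer third. Each endpoint is at distance at least $(3^j+1)/2$ from the opposite side, so the tree is 2-stable. Its length is $2hn/3$, whereas $\mathrm{MST}=n-1$. ∎

## 8. What remains open

The optimal distortion for spanning trees, deterministic or randomized, lies between $5/3$ and $10$. Its exact value remains open. It would also be interesting to decide whether constant distortion is possible for Steiner forest, or for minimum-cost perfect matching when every point ranks all the others.
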